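\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tm}{\widetilde{\mu}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EY}{E_{\mathcal{Y}}}
\newcommand{\dens}{\mathbf{d}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\uAv}{\overline{\operatorname{Av}}}

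\begin{document}
\title[Quasi-disjointness and joint ergodicity]{Quasi-disjointness and joint ergodicity along generalized polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the joint ergodicity classification problem for generalized polynomials. Commuting transformations with generalized polynomial iterates are jointly ergodic exactly when their product and their pairwise differences are ergodic sequences. This extends the theorem of Bergelson, Leibman and Son from generalized linear functions to all degrees, and answers Problem 22 in a survey of Kuca. We also express the criterion in spectral terms. The proof needs no seminorm estimates. Instead, it lifts independence through compact extensions, by the method which shows that distal and {\bf PI} systems are quasi-disjoint from other systems.
\end{abstract}

\maketitle

\section{Introduction}
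By a {\it $\Z^d$-system} we mean a triple $(X,\mu,T)$, where $(X,\mu)$ is a standard probability space and $T=(T^v)_{v\in\Z^d}$ is a measure preserving action. We write $T^vf=f\circ T^v$ and $e(t)=e^{2\pi it}$. Sequences $u_1,\dots,u_k:\Z\to\Z^d$ are {\it jointly ergodic} for the system if
\begin{equation}\label{JE}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N T^{u_1(n)}f_1\cdots T^{u_k(n)}f_k=\prod_{j=1}^k\int f_j\,d\mu\quad\text{in }L^2(\mu)
\end{equation}
for all $f_1,\dots,f_k\in L^\infty(\mu)$. When $k=1$, the sequence is called {\it ergodic}. The familiar averages of $T_1^{a_1(n)}f_1\cdots T_k^{a_k(n)}f_k$, with $T_1,\dots,T_k$ commuting, arise when $d=k$ and $u_j$ takes values in the $j$-th coordinate axis.

\medskip

Berend and Bergelson \cite{BB84} proved that for linear sequences, joint ergodicity amounts to the following two conditions.
\begin{enumerate}
\item[{\bf (D)}] The sequence $u_i-u_j$ is ergodic whenever $i\neq j$.
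\item[{\bf (P)}] The sequence $(u_1,\dots,u_k)$ is ergodic for the product $\Z^{dk}$-system on $(X^k,\mu^k)$.
\end{enumerate}
The {\it joint ergodicity classification problem} asks for which other sequences this remains true \cite{DKS22,DKKST,Kuca}. For iterates $T_j^{a_j(n)}$ with integer polynomials $a_j$, the answer is positive by work of Frantzikinakis and Kuca \cite{FK25,FK23}; see \cite{KKS} for further work on polynomial iterates. For Hardy sequences of polynomial growth, Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST} showed that the two conditions are sufficient, but not always necessary. These results rest on criteria from \cite{Fr23,FK25}, which require that the averages be controlled by Host--Kra seminorms.

\medskip

A {\it generalized polynomial} is a function on $\Z$ built from real polynomials by finitely many additions, multiplications and integer parts. A vector valued function is a generalized polynomial if its coordinates are. Bergelson, Leibman and Son \cite{BLS16} solved the classification problem for generalized {\it linear} functions, where one starts from linear polynomials and multiplies only by constants. The general case is posed in \cite[Problem 22]{Kuca}. The existence of the limit in (\ref{JE}) for generalized polynomials is the subject of a recent preprint of Liu \cite{Liu}, which we do not use.

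The sequences $n\lfloor\sqrt2n\rfloor$ and $\lfloor\sqrt2n^2\rfloor$ illustrate the difficulty. They differ by $n\{\sqrt2n\}+O(1)$, which has no leading coefficient, and whose growth is not reduced by taking a difference in $n$. A generalized polynomial may also be bounded on one set of positive density and tend to infinity on another. Nevertheless, the classification holds without exception.

We call $\theta\in\R^d/\Z^d$ an {\it eigenvalue} if some nonzero $f\in L^2(\mu)$ satisfies $T^vf=e(\theta\cdot v)f$ for all $v\in\Z^d$. Consider one more condition.
\begin{enumerate}
\item[{\bf (E)}] $\displaystyle\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne\Big(\sum_{j=1}^k\theta_j\cdot u_j(n)\Big)=0$ for all eigenvalues $\theta_1,\dots,\theta_k$, not all zero.
\end{enumerate}

\begin{thm}\label{main1}
Let $(X,\mu,T)$ be a $\Z^d$-system and $u_1,\dots,u_k:\Z\to\Z^d$ be generalized polynomials. The following three statements are equivalent.
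\begin{enumerate}
\item[(1)] $u_1,\dots,u_k$ are jointly ergodic.
\item[(2)] Conditions {\bf (D)} and {\bf (P)} hold.
\item[(3)] Each $u_j$ is ergodic, and conditions {\bf (D)} and {\bf (E)} hold.
\end{enumerate}
When they hold, {\rm(\ref{JE})} is valid along any sequence of intervals whose lengths tend to infinity.
\end{thm}

The ergodicity conditions in (3) can be read off from the spectrum. For a linear subspace $V\subset\R^d$, let $P_V$ be the orthogonal projection onto $V$. Let $\sigma_f$ be the spectral measure of $f$.

\begin{thm}\label{main2}
A generalized polynomial $u:\Z\to\Z^d$ is ergodic for an ergodic $\Z^d$-system if and only if
\begin{enumerate}
\item[(a)] $\frac1N\sum_{n=1}^Ne(\theta\cdot u(n))\to0$ for every nonzero eigenvalue $\theta$, and
\item[(b)] whenever $P_Vu$ is bounded on a set of positive density and $f$ is orthogonal to all eigenfunctions, $\sigma_f$ vanishes on the image in $\R^d/\Z^d$ of every coset of $V$.
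\end{enumerate}
\end{thm}

For a single transformation only the eigenvalues matter.

\begin{thm}\label{main3}
Let $(X,\mu,T)$ be an ergodic $\Z$-system with $\mu$ nonatomic. Generalized polynomials $u_1,\dots,u_k:\Z\to\Z$ are jointly ergodic if and only if {\bf (E)} holds and all level sets of the sequences $u_i$ and $u_i-u_j$, $i\neq j$, have density zero.
\end{thm}

For weakly mixing systems {\bf (E)} is void. That special case is close to the work of Bergelson and McCutcheon \cite{BM10} on limits along idempotent ultrafilters, and it may overlap with \cite{Liu}.

\medskip

Our method comes from the theory of {\it quasi-disjointness}. Xu and Ye \cite{XY} showed that a joining of a minimal {\bf PI} system with another minimal system is the full product as soon as it is so on the maximal equicontinuous factors. To pass through a group extension, they thicken the joining along the fibres until it has interior, and then use the fact that invariant open subsets of the product are governed by the equicontinuous factor \cite[Section 5]{XY}. The measure theoretic form of this argument is older. It goes back to Furstenberg \cite{Fur67}, Berg \cite{Berg71}, and Moreira, Richter and Robertson \cite{MRR}.

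We apply this idea to the limit joinings of the averages (\ref{JE}). We climb from the Kronecker factor to the whole system through extensions which are compact along a subspace $H\subset\R^d$ and weakly mixing in the remaining directions. Suppose first that the sequences $0,u_1,\dots,u_k$ separate modulo $H$. Then van der Corput's inequality shows that the extension contributes nothing. If they do not separate, the ergodicity hypotheses force every eigenfunction of $H$ into the Kronecker factor, and this is exactly what the thickening argument needs.

The tower is that of Furstenberg and Katznelson \cite{FK78}, and the induction in the first case is adapted from Bergelson \cite{Ber87} and Bergelson and Leibman \cite{BL96}. Since $H$ may be irrational, we work in the suspension flow, a standard device for integer parts (see \cite{Kou18}). The one deep fact on generalized polynomials that we quote is the representation theorem of Bergelson and Leibman \cite{BL07}.

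\subsection*{Organization of the paper} Section 2 collects definitions and basic lemmas. Section 3 studies exponential sums and proves Theorem \ref{main2}. Section 4 contains the quasi-disjointness argument, and Section 5 treats the weakly mixing directions. Theorems \ref{main1} and \ref{main3} are proved in Section 6. Section 7 lists some questions.

\section{Preliminaries}
\subsection{Averages}
For a bounded sequence $(\xi_n)_{n\in\Z}$ in a Hilbert space, let
\[\Av_n\xi_n=\lim_{|I|\to\infty}\frac1{|I|}\sum_{n\in I}\xi_n\]
when the limit exists in norm. Here $I$ runs over all finite intervals of $\Z$. For real sequences, $\uAv_n$ is the corresponding upper limit. The {\it density} of $B\subset\Z$ is $\dens(B)=\Av_n1_B(n)$. We write $B_h=B\cap(B-h)$ and $\partial_hu(n)=u(n+h)-u(n)$.

Van der Corput's inequality states that if $\|\xi_n\|\le1$ for all $n$, then for every $M\geq1$,
\begin{equation}\label{vdC}
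\limsup_{|I|\to\infty}\Big\|\frac1{|I|}\sum_{n\in I}\xi_n\Big\|^2\le\frac1M+\frac2M\sum_{h=1}^M\limsup_{|I|\to\infty}\Big|\frac1{|I|}\sum_{n\in I}\langle\xi_{n+h},\xi_n\rangle\Big|.
\end{equation}

\subsection{Suspensions and spectral measures}\label{susp}
Let $(X,\mu,T)$ be an ergodic $\Z^d$-system. Its {\it suspension} is the space $\tX=[0,1)^d\times X$, with the measure $\tm={\rm Leb}\times\mu$ and the ergodic flow
\[U^t(s,x)=(\{s+t\},T^{\lfloor s+t\rfloor}x),\qquad t\in\R^d.\]
Note that $U^v={\rm id}\times T^v$ for $v\in\Z^d$. A {\it factor} is an invariant $\sigma$-algebra $\cY$ on $\tX$, taken modulo null sets, and $\EY$ is the conditional expectation onto it.

The spectral measure $\sigma_F$ of $F\in L^2(\tm)$ is defined by $\langle U^tF,F\rangle=\int_{\R^d}e(\theta\cdot t)\,d\sigma_F(\theta)$. The eigenfunctions of the flow are the functions $e(\theta\cdot s)f(x)$, where $f$ is an eigenfunction of $T$ with eigenvalue $\theta$ modulo $\Z^d$. They span $L^2(\cZ)$, where $\cZ$ is the Kronecker factor.

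More generally, let $f\in L^2(\mu)$ and let $D$ be an integer translate of $[0,1)^d$. Lift the spectral resolution $\Lambda$ of $T$ to $D$ and put $F(s,\cdot)=\int_De(\theta\cdot s)\,d\Lambda(\theta)f$. Then $U^tF(s,\cdot)=\int_De(\theta\cdot(s+t))\,d\Lambda(\theta)f$, so $\sigma_F$ is the lift of $\sigma_f$ to $D$.

Let $H\subset\R^d$ be a linear subspace. We call $F$ an {\it $H$-eigenfunction} if there is $\theta$ with $U^tF=e(\theta\cdot t)F$ for all $t\in H$. Equivalently, $\sigma_F$ is carried by a coset of $H^\perp$. Let $\cE_H$ be the closed span of the $H$-eigenfunctions. It contains $L^2(\cZ)$. Since the modulus of an $H$-eigenfunction is $H$-invariant, truncation shows that the bounded ones already span $\cE_H$.

A finite measure on $\R^d$ is {\it $V$-generic} if it is carried by a coset of the subspace $V$ and vanishes on all cosets of proper subspaces of $V$. Every finite measure is a countable sum of mutually singular generic measures, which we call its {\it pieces}. To see this, remove the atoms, then the lines of positive remaining mass, then the planes, and so on.

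\subsection{Generalized polynomials}
A set $B\subset\Z$ is a {\it GP set} if $1_B$ is a generalized polynomial. These sets form a translation invariant algebra. If $b$ is a real generalized polynomial and $\sup|b|<C$, then $1_{\{b<0\}}=-\lfloor b/C\rfloor$. Hence $b^{-1}(S)$ is a GP set for every bounded generalized polynomial $b:\Z\to\R^l$ and every semialgebraic set $S\subset\R^l$.

By \cite[Theorem A]{BL07}, every bounded generalized polynomial has the form $b(n)=F(a^nx)$. Here $a$ is an ergodic translation of a compact nilmanifold, and in Mal'cev coordinates $F$ is polynomial on each cell of a finite semialgebraic partition. Such a translation is uniquely ergodic, and semialgebraic sets are Jordan measurable. This gives the following statement, which is all we need.

\begin{lem}[\cite{BL07}]\label{BL}
For every bounded generalized polynomial $b:\Z\to\R^l$ there is a Borel probability measure $\nu$ on $\R^l$ such that $\dens(b^{-1}(S))=\nu(S)$ for every semialgebraic set $S$.
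\end{lem}

In particular, every GP set has a density. Let $u:\Z\to\R^d$ be a generalized polynomial and $B$ a GP set. Applying the lemma to $(1_B,\{\theta\cdot u\})$, we see that
\[c_{u,B}(\theta)=\Av_n1_B(n)e(\theta\cdot u(n))\]
exists for every $\theta\in\R^d$. We put $c_u=c_{u,\Z}$. By the spectral theorem, in any continuous unitary representation $U$ of $\R^d$ the following average exists, and
\begin{equation}\label{spec}
\big\|\Av_n1_B(n)U^{u(n)}F\big\|^2=\int|c_{u,B}|^2\,d\sigma_F.
\end{equation}
The same is true for representations of $\Z^d$ when $u$ takes values in $\Z^d$.

Replacing each $\lfloor q\rfloor$ by $q-\{q\}$, one obtains an expansion
\begin{equation}\label{expansion}
u(n)=b_0(n)+nb_1(n)+\dots+n^rb_r(n),\qquad r\geq1,
\end{equation}
in which the $b_j$ are bounded generalized polynomials. Given such an expansion, set
\[K(u)=\{n:b_j(n)=0\text{ for all }j\geq1\},\qquad N_\rho=\{n:0<|b_j(n)|<\rho\text{ for some }j\}.\]
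These are GP sets, and Lemma \ref{BL} gives $\dens(N_\rho)\to0$ as $\rho\to0$.

\begin{defn}
We say that $u$ {\it escapes on} $B$ if $\{n\in B:|u(n)|\le R\}$ has density zero for every $R$. When $B=\Z$, we simply say that $u$ {\it escapes}.
\end{defn}

\begin{lem}\label{dichotomy}
A generalized polynomial $u$ is bounded on $K(u)$ and escapes on $\Z\setminus K(u)$.
\end{lem}
\begin{proof}
The first assertion is clear. For $n\notin K(u)\cup N_\rho$, the last nonzero coefficient $b_j(n)$ has $j\geq1$ and norm at least $\rho$. Hence $|u(n)|\geq\rho|n|-C$ for all such $n$ with $|n|$ large, where $C$ depends only on the expansion. Now let $\rho\to0$.
\end{proof}

For $s\geq0$, we write $\deg_Bu\le s$ if $\partial_{h_1}\cdots\partial_{h_{s+1}}u(n)=0$ whenever all the points $n+\sum_{i\in J}h_i$, $J\subset\{1,\dots,s+1\}$, lie in $B$. The least such $s$ is the {\it degree of $u$ on $B$}. Thus degree zero means constant on $B$. The maps with $\deg_Bu\le s$ form a vector space, and shrinking $B$ does not raise the degree. If $\deg_Bu\le s$ and $s\geq1$, then $\deg_{B_h}\partial_hu\le s-1$.

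The next observation is well known in higher order Fourier analysis; compare \cite{Toi14}.

\begin{lem}\label{local}
Given finitely many generalized polynomials, there is a finite partition of $\Z$ into GP sets on each of which they all have finite degree.
\end{lem}
\begin{proof}
By taking common refinements, it is enough to treat one real generalized polynomial. We use induction on its construction. Polynomials and sums are clear. Iterating the identity $\partial_h(pq)(n)=\partial_hp(n)q(n+h)+p(n)\partial_hq(n)$ gives $\deg_Bpq\le\deg_Bp+\deg_Bq$.

Finally, let $\deg_Bq\le s$. Split $B$ according to which dyadic interval of length $2^{-s-1}$ contains $\{q(n)\}$. Take an $(s+1)$-fold difference all of whose points lie in one part. For $\lfloor q\rfloor$ this difference is an integer. Up to sign it equals the same difference of $\{q\}$, which has modulus at most $1/2$. So it vanishes.
\end{proof}

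\subsection{Compact extensions}
Fix a factor $\cY$ of $\tX$, with conditional measures $\tm_z$, $z\in\tX$. Let $\tm\times_\cY\tm$ be the relatively independent square, on which the flow acts diagonally. A function $\Phi\in L^\infty(\tm\times_\cY\tm)$ defines a bounded operator on $L^2(\tm)$ by
\[(\Phi*f)(z)=\int\Phi(z,z')f(z')\,d\tm_z(z').\]

Let $H\subset\R^d$ be a subspace. A function $f\in L^2(\tm)$ is {\it $H$-compact over $\cY$} if for every $\ep>0$ there are $g_1,\dots,g_m\in L^\infty(\tm)$ such that each $U^tf$, $t\in H$, is within $\ep$ in $L^2$ of a function
\begin{equation}\label{zono}
a_1g_1+\dots+a_mg_m,\qquad a_l\in L^\infty(\cY),\ |a_l|\le1.
\end{equation}
Let $\cA_H$ be the set of these functions. For lattices the next lemma is due to Furstenberg and Katznelson \cite{FK78}; see also \cite[Chapter 6]{Fur81}. We include a proof for subspaces. No ergodicity of $H$ is assumed.

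\begin{lem}\label{compact}
\begin{enumerate}
\item[(1)] $\cA_H$ is the closed span of the functions $\Phi*f$, where $f$ is bounded and $\Phi$ is bounded and $H$-invariant.
\item[(2)] If $f$ is bounded and orthogonal to $\cA_H$, then the averages of $\|\EY(U^tf\cdot\bar f)\|_2^2$ over large balls of $H$ tend to zero.
\item[(3)] $\cA_H=L^2(\cY_H)$ for a factor $\cY_H\supset\cY$.
\item[(4)] $\cA_H\cap\cA_{H'}=\cA_{H+H'}$ for any two subspaces $H,H'$.
\end{enumerate}
\end{lem}
\begin{proof}
By its definition, $\cA_H$ is a closed subspace containing $L^2(\cY)$, and it is invariant under the flow and under complex conjugation.

(1) and (2). Let $\mathcal K$ be the closed span in (1). For $t\in H$ we have $U^t(\Phi*f)=\Phi*U^tf$. Approximate $\Phi$ in $L^2$ by a finite sum $\sum_lg_l\otimes g_l'$ of bounded functions, scaled so that $\|g_l'\|_\infty\|f\|_\infty\le1$. Then $\Phi*U^tf$ is close to $\sum_l\EY(g_l'U^tf)g_l$, uniformly in $t$. Thus $\mathcal K\subset\cA_H$.

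Now let $f\in L^2(\tm)$ be orthogonal to $\mathcal K$, and let $g$ be bounded. By the mean ergodic theorem, the averages of $U^{-t}(g\otimes\bar g)$ over large balls of $H$ converge in $L^2$ to an $H$-invariant function $\Phi$. These averages are uniformly bounded, and $\bar f\otimes f$ is integrable. Hence the averages of
\[\|\EY(U^tf\cdot\bar g)\|_2^2=\int U^{-t}(g\otimes\bar g)\cdot(\bar f\otimes f)\,d(\tm\times_\cY\tm)\]
tend to $\langle\Phi*f,f\rangle=0$. Taking $g=f$ gives (2). If in addition $f\in\cA_H$, then (\ref{zono}) yields
\[\|f\|_2^2\le\ep\|f\|_2+\sum_l\|\EY(U^tf\cdot\bar g_l)\|_2\qquad(t\in H).\]
Averaging over $t$ and letting $\ep\to0$, we get $f=0$. This proves (1).

(3) The bounded elements of $\cA_H$ are dense in it by (1). They form an algebra: approximate the translates of one function as in (\ref{zono}), and then those of the other with an error that is small compared with $1/\sum_l\|g_l\|_\infty$. The $L^2$-closure of a unital self-adjoint algebra of bounded functions is the $L^2$-space of the $\sigma$-algebra it generates.

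(4) Let $f\in\cA_H\cap\cA_{H'}$, and take $g_1,\dots,g_m$ for $f$, $H$ and $\ep$. All translates of $f$ lie in $\cA_{H'}$, so we may replace $g_l$ by $E_{\cY_{H'}}g_l$. Approximating the $H'$-translates of each $g_l$ within $\ep/m$ shows that $f\in\cA_{H+H'}$. The other inclusion is trivial.
\end{proof}

\section{Proof of Theorem \ref{main2}}
\subsection{Exponential sums near zero}
Throughout this subsection, $u:\Z\to\R^d$ is a generalized polynomial, $B$ is a GP set and $V\subset\R^d$ is a subspace. A statement holds for {\it typical} $\eta\in V$ if it holds for all sufficiently small $\eta\in V$ outside finitely many proper subspaces of $V$.

\begin{prop}\label{small}
If $P_Vu$ escapes on $B$, then for every $\ep>0$ we have $|c_{u,B}(\eta)|\le\ep$ for typical $\eta\in V$.
\end{prop}
\begin{proof}
Applying $P_V$, we may assume that $u$ and the $b_j$ in (\ref{expansion}) take values in $V$. The assertion is additive under finite partitions of $B$. So by Lemma \ref{local} we may assume that $\deg_Bu\le s$, and we use induction on $s$. If $s=0$, then $u$ is constant on $B$, and hence $\dens(B)=0$.

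Let $s\geq1$ and fix $\kappa>0$. Put
\[L=\{n\in B:b_j(n)=0\text{ for all }j\geq2\},\qquad L^\beta=\{n\in L:b_1(n)=\beta\}.\]
Only finitely many $\beta\in V$ satisfy $\dens(L^\beta)\geq\kappa$. They are nonzero, because $u$ escapes on $B$. For each of them,
\[c_{u,L^\beta}(\eta)=\Av_n1_{L^\beta}(n)e(n\,\eta\cdot\beta)+O(|\eta|).\]
By Bessel's inequality, the numbers $\Av_n1_{L^\beta}(n)e(nt)$, $t\in\R/\Z$, are square summable. Therefore $c_{u,L^\beta}(\eta)\to0$ as $\eta\to0$ with $\eta\cdot\beta\neq0$.

Let $B'$ be obtained from $B$ by removing these finitely many sets $L^\beta$. It remains to show that $|c_{u,B'}(\eta)|^2\le5\kappa$ for typical $\eta$. We use the expansion
\[\partial_hu(n)=\sum_jn^j\Big(\sum_{i\geq j}\binom ijh^{i-j}b_i(n+h)-b_j(n)\Big)\]
and put $K_h=B'_h\cap K(\partial_hu)$.

\medskip
\noindent{\bf Claim}. $\displaystyle\limsup_{M\to\infty}\frac1M\sum_{h=1}^M\dens(K_h)\le\kappa$.
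\begin{proof}[Proof of Claim]
For $n\in K_h$ the coefficient of $n^1$ vanishes, that is,
\begin{equation}\label{coef}
\sum_{i\geq1}ih^{i-1}b_i(n+h)=b_1(n).
\end{equation}
Fix $\rho>0$. If $n+h\notin L\cup N_\rho$ and $h$ is large, then the left side has norm at least $\rho h-C$, while the right side is bounded. So for large $h$, the set of $n\in K_h$ with $n+h\notin L$ lies in $N_\rho-h$. Its density therefore tends to zero as $h\to\infty$.

For the other $n\in K_h$ we have $n+h\in L\cap B'$, and (\ref{coef}) reads $b_1(n+h)=b_1(n)$. Apply Lemma \ref{BL} to $(1_{L\cap B'},b_1)$. It gives a finite measure $\nu'$ with $\nu'(S)=\dens(L\cap B'\cap b_1^{-1}(S))$ for semialgebraic $S$. By the choice of $B'$, every atom of $\nu'$ has mass less than $\kappa$. By compactness, the range of $b_1$ is covered by finitely many cubes $Q$ with $\nu'(Q)<\kappa$.

For each $n$, pick such a cube containing $b_1(n)$. When $M$ is large, fewer than $\kappa M$ values $h\le M$ satisfy $n+h\in L\cap B'\cap b_1^{-1}(Q)$, and this holds uniformly in $n$. Averaging over $n$ proves the claim.
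\end{proof}

On $B'_h\setminus K_h$, the map $\partial_hu$ escapes and has degree at most $s-1$. By the induction hypothesis, $|c_{\partial_hu,B'_h}(\eta)|\le\dens(K_h)+\kappa$ for typical $\eta$. For each fixed $M$, inequality (\ref{vdC}) now gives
\[|c_{u,B'}(\eta)|^2\le\frac1M+\frac2M\sum_{h=1}^M\big(\dens(K_h)+\kappa\big)\quad\text{for typical }\eta.\]
By the claim, the right side is at most $5\kappa$ when $M$ is large.
\end{proof}

In dimension one, the following corollary is essentially due to Bergelson, H{\aa}land Knutson and Son \cite{BHS21}.

\begin{cor}\label{weyl}
If $P_Vu$ escapes on $B$ and $\sigma$ is $V$-generic, then $c_{u,B}=0$ almost everywhere with respect to $\sigma$.
\end{cor}
\begin{proof}
Write $c=c_{u,B}$, and suppose that $|c|\geq a>0$ on a set of positive measure. Restrict $\sigma$ to a subset of this set with positive measure and small diameter, and normalize it. By genericity and Proposition \ref{small}, we can arrange that $|c(\theta-\theta')|\le a^2/2$ for $\sigma\times\sigma$-almost all $(\theta,\theta')$. Put $\phi=\bar c/|c|$. The Cauchy--Schwarz inequality gives
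\begin{align*}
a^2&\le\Big|\Av_n1_B(n)\int\phi(\theta)e(\theta\cdot u(n))\,d\sigma(\theta)\Big|^2\\
&\le\iint\phi(\theta)\overline{\phi(\theta')}\,c(\theta-\theta')\,d\sigma(\theta)\,d\sigma(\theta')\le a^2/2,
\end{align*}
which is absurd.
\end{proof}

\begin{cor}\label{positive}
For every $\ep>0$, all sufficiently small $\eta\in V$ satisfy
\[\operatorname{Re}c_{u,B}(\eta)\geq\dens(B\cap K(P_Vu))-\ep.\]
\end{cor}
\begin{proof}
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Let $K=K(P_Vu)$. Since $P_Vu$ is bounded on $K$, we have $c_{u,B\cap K}(\eta)\to\dens(B\cap K)$ as $\eta\to0$ in $V$. By Proposition \ref{small}, $\operatorname{Re}c_{u,B\setminus K}(\eta)\geq-\ep/2$ for small $\eta$ outside finitely many proper subspaces of $V$. On each of these subspaces, the induction hypothesis gives the same bound for small $\eta$.
\end{proof}

\subsection{Ergodic sequences}
The next lemma links the ergodicity of a sequence to quasi-disjointness.

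\begin{lem}\label{large}
Let $u:\Z\to\Z^d$ be a generalized polynomial which is ergodic for $(X,\mu,T)$, and let $H\subset\R^d$ be a subspace. If $P_{H^\perp}u$ does not escape, then $\cE_H=L^2(\cZ)$.
\end{lem}
\begin{proof}
By Lemma \ref{dichotomy}, $K(P_{H^\perp}u)$ has positive density. By Corollary \ref{positive}, there is $\delta\in(0,1)$ such that $c_u$ has no zero on
\[D=\{\eta\in H^\perp:0<|\eta|<\delta\}.\]

\noindent{\bf Claim}. If $G\in L^2(\tm)$ and $\sigma_G$ is carried by $D$, then $G=0$.
\begin{proof}[Proof of Claim]
Since $u$ is ergodic, $\Av_nU^{u(n)}G$ is the function $s\mapsto\int G(s,x)\,d\mu(x)$. This is the projection of $G$ onto the functions of $s$ alone. Those functions have spectrum in $\Z^d$, which is disjoint from $D$, so the projection is zero. Now (\ref{spec}) gives $\sigma_G=0$.
\end{proof}

Suppose that some bounded $H$-eigenfunction is not $\cZ$-measurable. Subtracting its conditional expectation, we get a bounded $H$-eigenfunction $F\neq0$ such that $\sigma_F$ has no atoms. Choose $\theta_1,\theta_2$ in the support of $\sigma_F$ with $0<|\theta_1-\theta_2|<\delta/2$, and put $\tau=|\theta_1-\theta_2|/4$.

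For $i=1,2$, take a Schwartz function $\psi_i$ such that $\theta\mapsto\int\psi_i(t)e(\theta\cdot t)\,dt$ is nonzero at $\theta_i$ and supported within distance $\tau$ of $\theta_i$. Then the functions $F_i=\int\psi_i(t)U^tF\,dt$ are bounded nonzero $H$-eigenfunctions with the same eigenvalue on $H$. Since the flow is ergodic, $G=F_1\cdot U^t\overline{F_2}$ is nonzero for some $t$.

The function $G$ is $H$-invariant, so $\sigma_G$ is carried by $H^\perp$. Along almost every orbit, $F_i$ is a bounded function with frequencies within $\tau$ of $\theta_i$. Hence $\sigma_G$ is supported within $2\tau$ of $\theta_1-\theta_2$. Thus $\sigma_G$ is carried by $D$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $u$ is ergodic. Testing on eigenfunctions gives (a). If (b) fails for $V$ and $f$, then $P_Vu$ does not escape, and the lift of $\sigma_f$ to some unit cube charges a coset of $V$. By Subsection \ref{susp}, this lift equals $\sigma_F$ for some $F\in L^2(\tm)$. It has no atoms. So the spectral projection of $F$ onto the coset is a nonzero $V^\perp$-eigenfunction orthogonal to $L^2(\cZ)$. This contradicts Lemma \ref{large}.

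Conversely, assume (a) and (b). The averages have the right limit for eigenfunctions, by (a) and the ergodicity of $T$. Let $f$ be orthogonal to all eigenfunctions, and lift $\sigma_f$ to $[0,1)^d$. If the lift has a nonzero $V$-generic piece, then $P_Vu$ escapes, by (b) and Lemma \ref{dichotomy}. Corollary \ref{weyl} and (\ref{spec}) now give $\Av_nT^{u(n)}f=0$.
\end{proof}

\section{Independence under compact extensions}
An {\it $m$-fold self-joining} is a probability measure on $\tX^m$ which is invariant under the diagonal flow and has all its marginals equal to $\tm$. The self-joinings form a compact metrizable space, in which convergence means convergence of the integrals of $f_1\otimes\dots\otimes f_m$ for all bounded $f_j$ (see \cite[Chapter 6]{Gla03}). We say that a self-joining $\lambda$ is {\it independent on} a factor $\cY$ if
\begin{equation}\label{indep}
\int f_1\otimes\dots\otimes f_m\,d\lambda=\prod_{j=1}^m\int f_j\,d\tm
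\end{equation}
for all $f_j\in L^\infty(\cY)$.

The following proposition is our version of the lifting arguments in \cite{Berg71,MRR,XY}. The extension is compact only along $H$, so we thicken the joining by invariant kernels instead of a compact group.

\begin{prop}\label{QD}
Let $\cY$ be a factor and $H\subset\R^d$ a subspace with $\cE_H\subset L^2(\cY)$. Every self-joining which is independent on $\cY$ is independent on $\cY_H$.
\end{prop}
\begin{proof}
Let $\lambda$ be such an $m$-fold self-joining. Both sides of (\ref{indep}) are $L^2$-continuous in each function when the others are fixed and bounded. By Lemma \ref{compact}(1), it is therefore enough to prove (\ref{indep}) for functions $\Phi_j*f_j$, with $f_j$ bounded and $\Phi_j$ bounded and $H$-invariant.

Define a measure on pairs $(z,z')\in\tX^m\times\tX^m$ by
\[\lambda'=\int\delta_z\times\tm_{z_1}\times\dots\times\tm_{z_m}\,d\lambda(z).\]
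It is invariant under the diagonal flow, and each pair $(z_j,z_j')$ has law $\tm\times_\cY\tm$. Since $\lambda$ is independent on $\cY$, the law of $z'$ is the product measure $\tm^m$.

Let $\Psi(z')$ be the conditional expectation of $\prod_j\Phi_j(z_j,z_j')$ given $z'$. Then $\Psi$ is a bounded function on $(\tX^m,\tm^m)$, invariant under the diagonal action of $H$, and
\begin{equation}\label{thick}
\int\bigotimes_j(\Phi_j*f_j)\,d\lambda=\int\Psi\cdot\bigotimes_jf_j\,d\tm^m.
\end{equation}

Suppose that $\EY f_i=0$ for some $i$. Then $f_i$ is orthogonal to $\cE_H$, so its spectral measure for the action of $H$ has no atoms. The spectral measure of $\bigotimes_jf_j$ in $L^2(\tm^m)$ is the convolution of those of the $f_j$, so it has no atoms either. Hence the right side of (\ref{thick}) vanishes.

It follows that in general the left side of (\ref{thick}) does not change when each $f_j$ is replaced by $\EY f_j$. Now
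\[\Phi_j*\EY f_j=\EY f_j\cdot(\Phi_j*1),\]
and $\Phi_j*1$ is $H$-invariant, hence $\cY$-measurable. Using independence on $\cY$ once more, we obtain
\[\int\bigotimes_j(\Phi_j*f_j)\,d\lambda=\prod_j\int\Phi_j*\EY f_j\,d\tm.\]
The right side does not depend on $\lambda$. So the left side has the same value for $\lambda$ as for the self-joining $\tm^m$, which is (\ref{indep}).
\end{proof}

\section{Weakly mixing directions}\label{WM}
In this section $\cY$ is a proper factor of $\tX$. For $H=\{0\}$, the factor $\cY_H$ is the full $\sigma$-algebra. So we can fix a subspace $H$ of maximal dimension with $\cY_H\neq\cY$. Put $W=H^\perp$.

\subsection{One sequence}
\begin{lem}\label{one}
Let $f\in L^\infty(\cY_H)$ with $\EY f=0$. If a generalized polynomial $w:\Z\to W$ escapes on a GP set $B$, then
\[\Av_n1_B(n)U^{w(n)}(f\otimes\bar f)=0\quad\text{in }L^2(\tm\times_\cY\tm).\]
\end{lem}
\begin{proof}
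Let $F=f\otimes\bar f$. Take a nonzero $V$-generic piece of $\sigma_F$, carried by $\theta+V$, and put $H'=V^\perp$. The averages of $e(-\theta\cdot t)\langle U^tF,F\rangle$ over large balls of $H'$ tend to $\sigma_F(\theta+V)>0$. Since
\[\langle U^tF,F\rangle=\|\EY(U^tf\cdot\bar f)\|_2^2,\]
Lemma \ref{compact}(2) shows that $f'=E_{\cY_{H'}}f$ is nonzero.

The operator $E_{\cY_{H'}}$ commutes with the flow and with multiplication by $L^\infty(\cY)$, so $f'$ is still $H$-compact. Hence $f'\in\cA_{H+H'}$ by Lemma \ref{compact}(4), while $\EY f'=0$. The maximality of $H$ gives $H'\subset H$, that is, $W\subset V$. Thus $P_Vw=w$ escapes on $B$. Now apply Corollary \ref{weyl} to each piece and use (\ref{spec}).
\end{proof}

\subsection{Several sequences}
A family of generalized polynomials $w_1,\dots,w_k:\Z\to W$ is {\it admissible} on a GP set $B$ if all $w_i$ and all $w_i-w_j$, $i\neq j$, escape on $B$. Given $f_1,\dots,f_k\in L^\infty(\cY_H)$, we write
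\[\Pi_n=U^{w_1(n)}f_1\cdots U^{w_k(n)}f_k.\]

\begin{prop}\label{PET}
Let $w_1,\dots,w_k$ be admissible on $B$, and suppose that $\EY f_i=0$ for some $i$. Then $\Av_n1_B(n)a_n\Pi_n=0$ in $L^2(\tm)$ for every bounded sequence $(a_n)$ in $L^\infty(\cY)$.
\end{prop}
\begin{proof}
By Lemma \ref{local}, we may assume that $\dens(B)>0$ and that each $w_j$ has finite degree on $B$. These degrees are then positive. For all such families and sets, and all functions in $L^\infty(\cY_H)$, we prove two statements.
\begin{enumerate}
\item[(A)] If $\EY f_i=0$ for some $1\le i\le k$, then
\[\lim_{M\to\infty}\frac1M\sum_{h=1}^M\uAv_n1_{B_h}(n)\|\EY(\Pi_{n+h}\overline{\Pi_n})\|_2^2=0.\]
\item[(B)] If $\mathcal C\subset L^2(\cY_H)$ is a compact set of functions bounded by $1$, then, with $w_0=0$,
\[\Av_n1_B(n)\sup_{\phi_0,\dots,\phi_k\in\mathcal C}\Big\|\EY\Big(\prod_{j=0}^kU^{w_j(n)}\phi_j\Big)-\prod_{j=0}^kU^{w_j(n)}\EY\phi_j\Big\|_2^2=0.\]
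\end{enumerate}
The proposition follows from (A), inequality (\ref{vdC}) and the Cauchy--Schwarz inequality. Indeed, $|\langle a_{n+h}\Pi_{n+h},a_n\Pi_n\rangle|$ is at most a constant times $\|\EY(\Pi_{n+h}\overline{\Pi_n})\|_2$.

\medskip
\noindent{\bf Claim 1}. For a given family and set, (A) implies (B).
\begin{proof}[Proof of Claim 1]
The expression inside the norm is Lipschitz in each $\phi_j$ for the $L^2$ norm, uniformly in $n$. Using a finite net in $\mathcal C$, we may therefore fix the $\phi_j$. Split each $\phi_j$, $j\geq1$, into $\EY\phi_j$ and a remainder. The term with no remainder equals the subtracted product. Every other term has the form $\EY(\phi_0\Pi_n)$, with $\EY f_i=0$ for some $i\geq1$.

For such a term, put $G_n=\Pi_n\otimes\overline{\Pi_n}\in L^2(\tm\times_\cY\tm)$. Then $\langle G_{n+h},G_n\rangle=\|\EY(\Pi_{n+h}\overline{\Pi_n})\|_2^2$. So $\Av_n1_B(n)G_n=0$ by (A) and (\ref{vdC}). It remains to note that $\|\EY(\phi_0\Pi_n)\|_2^2=\langle G_n,\bar\phi_0\otimes\phi_0\rangle$.
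\end{proof}

Call two maps of the same degree $s\geq1$ on $B$ {\it equivalent} if their difference has degree less than $s$ on $B$. The {\it weight} of a family on $B$ is $(\omega_1,\omega_2,\dots)$, where $\omega_s$ is the number of its classes of degree $s$. Members of degree zero are ignored. Two weights are compared at the largest index where they differ, and this is a well-ordering.

We prove (A) and (B) by induction on the weight. They are trivial for the empty family. Let $k\geq1$, and order the family so that $w_1$ has minimal degree.

\medskip
\noindent{\bf Claim 2}. On any set $B'\subset B_h$, any subfamily of the maps
\[w_j-w_1,\quad w_j(\cdot+h)-w_1\qquad(1\le j\le k)\]
has smaller weight than the original family has on $B$.
\begin{proof}[Proof of Claim 2]
Consider a class of degree $t$ in the original family. The new maps arising from it have degree at most $t$ on $B'$, and any two of them differ by a map of degree less than $t$. Say that the class {\it drops} if they have degree less than $t$. The class of $w_1$ drops.

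Let $s$ be the largest degree of a class that drops. For $t\geq s$, every new map of degree $t$ arises from a class of degree $t$ that does not drop. So $\omega_t$ does not increase for $t>s$, and $\omega_s$ decreases.
\end{proof}

We now prove (A), assuming as we may that $|f_j|\le1$. Fix $h$. The product $\Pi_{n+h}\overline{\Pi_n}$ involves $2k$ labelled maps, namely the $w_j(\cdot+h)$ and the $w_j$. By Lemma \ref{dichotomy}, $B_h$ has a finite partition into GP sets, on each of which every difference of two of these maps is bounded or escapes.

Fix a part $B'$ of positive density. Group the $2k$ maps into {\it clusters}, putting two maps together when their difference is bounded on $B'$. By admissibility, a cluster contains at most one shifted map and at most one unshifted map. Choose a member $v_C$ of each cluster $C$, taking $w_1$ in its own cluster. Then
\[\Pi_{n+h}\overline{\Pi_n}=\prod_CU^{v_C(n)}\phi_C(n)\qquad(n\in B'),\]
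where $\phi_C(n)$ is a product of at most two translates of the functions $f_j,\bar f_j$ by vectors in a bounded set. By the strong continuity of the flow, all $\phi_C(n)$ lie in one compact set as in (B).

The maps $v_C-w_1$, for the clusters not containing $w_1$, form an admissible family on $B'$. By Claim 2, statement (B) holds for it. Apply $U^{-w_1(n)}$ to the last display, and let $C_i$ be the cluster of $w_i$. We get
\[\|\EY(\Pi_{n+h}\overline{\Pi_n})\|_2\le\|\EY\phi_{C_i}(n)\|_2+\ep_n\quad(n\in B'),\qquad\Av_n1_{B'}(n)\ep_n^2=0.\]
If $C_i$ is a singleton, the first term on the right vanishes. Otherwise $C_i=\{w_i,w_j(\cdot+h)\}$ for some $j$, and the square of that term is
\[\gamma_j(n,h)=\big\|\EY\big(U^{w_j(n+h)}f_j\cdot U^{w_i(n)}\bar f_i\big)\big\|_2^2.\]
Putting the parts $B'$ together, we find that
\begin{equation}\label{pair}
\uAv_n1_{B_h}(n)\|\EY(\Pi_{n+h}\overline{\Pi_n})\|_2^2\le\sum_{j=1}^k\uAv_n1_{B_h}(n)\gamma_j(n,h).
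\end{equation}

Since $\EY f_i=0$, we may replace $f_j$ by $f_j^\circ=f_j-\EY f_j$ in the definition of $\gamma_j$. With $F_j=f_j^\circ\otimes\overline{f_j^\circ}$, this gives
\[\gamma_j(n,h)=\langle U^{w_j(n+h)}F_j,U^{w_i(n)}F_i\rangle.\]
By (\ref{spec}), applied to $w_j(\cdot+h)-w_i$, the upper limits on the right of (\ref{pair}) are limits. So we can exchange them with the sum over $h$, and obtain
\[\frac1M\sum_{h=1}^M\Av_n1_{B_h}(n)\gamma_j(n,h)\le\|F_i\|_2\cdot\sup_n\Big\|\frac1M\sum_{m=n+1}^{n+M}1_B(m)U^{w_j(m)}F_j\Big\|_2.\]
The right side tends to zero by Lemma \ref{one}. This proves (A), and Claim 1 completes the induction.
\end{proof}

\begin{cor}\label{char}
Let $u_1,\dots,u_k:\Z\to\R^d$ be generalized polynomials such that $P_Wu_1,\dots,P_Wu_k$ are admissible on $\Z$. If $f_1,\dots,f_k\in L^\infty(\cY_H)$ and $\EY f_i=0$ for some $i$, then
\[\Av_nU^{u_1(n)}f_1\cdots U^{u_k(n)}f_k=0.\]
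\end{cor}
\begin{proof}
Write $u_j=w_j+t_j$, where $w_j=P_Wu_j$ and $t_j$ takes values in $H$. Approximate $U^{t_j(n)}f_j$ by functions $\sum_la_{j,l,n}g_{j,l}$ as in (\ref{zono}). Apply the projection $E_{\cY_H}$ to these approximations when $j\neq i$, and $E_{\cY_H}-\EY$ when $j=i$. In this way we arrange that $g_{j,l}\in L^\infty(\cY_H)$ and $\EY g_{i,l}=0$.

We make these choices for $j=1,\dots,k$ in turn, taking each error small compared with the uniform bounds of the previous approximations. Then $\prod_jU^{u_j(n)}f_j$ is as close as we wish in $L^2$, uniformly in $n$, to a finite sum of sequences
\[a_n\prod_jU^{w_j(n)}g_{j,l_j},\qquad a_n\in L^\infty(\cY),\ |a_n|\le1.\]
Each of them has average zero by Proposition \ref{PET}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main1}]
Each of (1), (2) and (3) implies that every $u_j$ is ergodic, and hence that $T$ is ergodic. Testing on eigenfunctions of modulus one shows that both (1) and {\bf (P)} imply {\bf (E)}. In particular, (2) implies (3).

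\medskip
(1) $\Rightarrow$ (3) It remains to check {\bf (D)}. For $i\neq j$ and bounded $f,g$, the Ces\`aro averages of
\[\int T^{u_i(n)-u_j(n)}f\cdot g\,d\mu=\int T^{u_i(n)}f\cdot T^{u_j(n)}g\,d\mu\]
tend to $\int f\,d\mu\int g\,d\mu$. Since $\Av_nT^{u_i(n)-u_j(n)}f$ exists in norm, it equals $\int f\,d\mu$.

\medskip
(3) $\Rightarrow$ (2) Let $u=(u_1,\dots,u_k)$. It is enough to test {\bf (P)} on functions $f_1\otimes\dots\otimes f_k$, where each $f_j$ is either an eigenfunction or orthogonal to all eigenfunctions. If they are all eigenfunctions, we use {\bf (E)}.

Otherwise, suppose for instance that $f_1$ is orthogonal to all eigenfunctions. Let $\sigma_j$ be the lift of $\sigma_{f_j}$ to $[0,1)^d$, and let $\sigma$ be a nonzero $V$-generic piece of $\sigma_1$. By Theorem \ref{main2}(b) and Lemma \ref{dichotomy}, $P_Vu_1$ escapes. For any $\theta_2,\dots,\theta_k$, the measure $\sigma\times\delta_{\theta_2}\times\dots\times\delta_{\theta_k}$ on $\R^{dk}$ is $(V\times\{0\})$-generic. By Corollary \ref{weyl} and Fubini's theorem, $c_u$ vanishes almost everywhere for $\sigma_1\times\dots\times\sigma_k$. So the average is zero by (\ref{spec}), as required.

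\medskip
(3) $\Rightarrow$ (1) On the suspension, define
\[SF=\int_{[0,1]^d}U^tF\,dt,\qquad A_I(F_1,\dots,F_k)=\frac1{|I|}\sum_{n\in I}\prod_{j=1}^kU^{u_j(n)}SF_j.\]
Call a factor $\cY$ {\it good} if $A_I(F_1,\dots,F_k)\to\prod_j\int F_j\,d\tm$ in $L^2$ as $|I|\to\infty$, for all $F_j\in L^\infty(\cY)$. When all but one of the functions are fixed, $A_I$ is $L^2$-continuous in the remaining one, uniformly in $I$. In particular, the join of a chain of good factors is good.

\medskip
\noindent{\bf Claim 1}. The Kronecker factor $\cZ$ is good.
\begin{proof}[Proof of Claim 1]
By continuity, we may take each $F_j$ to be an eigenfunction, with eigenvalue $\theta_j\in\R^d$. If all $\theta_j$ vanish, the $F_j$ are constant and there is nothing to prove. Otherwise $\prod_j\int F_j\,d\tm=0$, and
\[A_I(F_1,\dots,F_k)=\prod_jSF_j\cdot\frac1{|I|}\sum_{n\in I}e\Big(\sum_j\theta_j\cdot u_j(n)\Big).\]
If some $\theta_j\notin\Z^d$, then the last average converges by Lemma \ref{BL}, and its limit is zero by {\bf (E)}. In the remaining case some $\theta_j$ lies in $\Z^d\setminus\{0\}$, and then $SF_j=0$.
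\end{proof}

By Zorn's lemma, there is a maximal good factor $\cY\supset\cZ$.

\medskip
\noindent{\bf Claim 2}. $\cY$ is the full $\sigma$-algebra.
\begin{proof}[Proof of Claim 2]
Suppose not, and take $H$ and $W$ as in Section \ref{WM}. We show that $\cY_H$ is good, which contradicts the maximality of $\cY$.

\smallskip
\noindent{\bf Case 1}. All $P_Wu_i$ and all $P_W(u_i-u_j)$, $i\neq j$, escape.

The operator $S$ preserves $L^\infty(\cY_H)$ and commutes with $\EY$. By Corollary \ref{char}, replacing functions $F_j\in L^\infty(\cY_H)$ by $\EY F_j$ changes $A_I$ by a quantity that tends to zero. Since $\cY$ is good, so is $\cY_H$.

\smallskip
\noindent{\bf Case 2}. One of these sequences does not escape.

All $u_i$ and $u_i-u_j$ are ergodic, so Lemma \ref{large} gives $\cE_H=L^2(\cZ)\subset L^2(\cY)$. Define $\lambda_I$ by
\[\int F_1\otimes\dots\otimes F_k\otimes F_1'\otimes\dots\otimes F_k'\,d\lambda_I=\int A_I(F_1,\dots,F_k)A_I(F_1',\dots,F_k')\,d\tm.\]
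This is an average of images of $\tm$ under maps $z\mapsto(U^{t_1}z,\dots,U^{t_{2k}}z)$. As $\R^d$ is abelian, it is a $2k$-fold self-joining.

Since $\cY$ is good, every limit point of $\lambda_I$ as $|I|\to\infty$ is independent on $\cY$. By Proposition \ref{QD}, it is independent on $\cY_H$. Now let $F_j\in L^\infty(\cY_H)$ and $p=\prod_j\int F_j\,d\tm$. Taking first $F_j'=1$ and then $F_j'=\overline{F_j}$, we obtain by compactness
\[\int A_I(F_1,\dots,F_k)\,d\tm\to p,\qquad\|A_I(F_1,\dots,F_k)\|_2^2\to|p|^2.\]
Hence $\|A_I(F_1,\dots,F_k)-p\|_2\to0$, and $\cY_H$ is good.
\end{proof}

Finally we return to $X$. Given $f_j\in L^\infty(\mu)$, put $F_j(s,x)=1_{[1/2,1)^d}(s)f_j(x)$. For $s\in[0,1/2)^d$ and $t\in[0,1]^d$, the point $\{s+t\}$ lies in $[1/2,1)^d$ exactly when $s+t$ does. Hence $SF_j(s,x)=2^{-d}f_j(x)$ for such $s$. So on $[0,1/2)^d\times X$,
\[A_I(F_1,\dots,F_k)=2^{-dk}\frac1{|I|}\sum_{n\in I}\prod_{j=1}^kT^{u_j(n)}f_j.\]
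By Claim 2, this converges in $L^2$ to $\prod_j\int F_j\,d\tm=2^{-dk}\prod_j\int f_j\,d\mu$ as $|I|\to\infty$. This proves (1), together with the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{dichotomy}, an integer valued generalized polynomial escapes exactly when all its level sets have density zero. Let $u$ stand for any of the sequences $u_i$ and $u_i-u_j$, $i\neq j$.

Suppose that {\bf (E)} holds and that every such $u$ escapes. Then $u$ satisfies Theorem \ref{main2}(a), by {\bf (E)}. It also satisfies (b), since only $V=\{0\}$ has to be considered. So every $u$ is ergodic, and Theorem \ref{main1} gives joint ergodicity.

Conversely, joint ergodicity implies {\bf (E)} and the ergodicity of every $u$. If some $u$ does not escape, then Corollary \ref{positive} shows that $c_u$ has no zero on an arc $(0,\delta)$. By Rokhlin's lemma, the spectrum of an aperiodic transformation is the whole circle. So there is $f\neq0$ with $\sigma_f$ carried by this arc. It has integral zero, while $\Av_nT^{u(n)}f\neq0$ by (\ref{spec}). This is a contradiction.
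\end{proof}

\section{Questions}
Proposition \ref{QD} makes no reference to the sequences, and Section \ref{WM} uses little about them beyond Lemmas \ref{dichotomy} and \ref{local} and Corollary \ref{weyl}. However, our proofs of Lemma \ref{dichotomy} and Proposition \ref{small} rely on $n$ being a single variable.

\begin{ques}
Does Theorem \ref{main1} hold for generalized polynomials $\Z^r\to\Z^d$, with averages along F{\o}lner sequences in $\Z^r$?
\end{ques}

For generalized linear functions, \cite{BLS16} also contains a result along the primes.

\begin{ques}
Let $u_1,\dots,u_k$ be generalized polynomials such that $u_1(qn+a),\dots,u_k(qn+a)$ are jointly ergodic for all coprime $a$ and $q\geq1$. Does (\ref{JE}) hold when the average is taken over the primes?
\end{ques}

Finally, the results of \cite{XY} suggest a topological counterpart. Call a sequence of homeomorphisms $(R_n)$ {\it transitive} if for any nonempty open sets $A,A'$ there is $n$ with $R_nA\cap A'\neq\emptyset$.

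\begin{ques}
Let $T$ be a minimal action of $\Z^d$ on a compact metric space $X$. Let $u_1,\dots,u_k$ be generalized polynomials such that $T^{u_1(n)}\times\dots\times T^{u_k(n)}$ and all $T^{u_i(n)-u_j(n)}$, $i\neq j$, are transitive. Under which further conditions is there a point $x$ for which $\{(T^{u_1(n)}x,\dots,T^{u_k(n)}x):n\in\Z\}$ is dense in $X^k$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BB84} D. Berend and V. Bergelson, {\it Jointly ergodic measure-preserving transformations}, Israel J. Math. {\bf 49} (1984), 307--314.

\bibitem{Berg71} K. Berg, {\it Quasi-disjointness in ergodic theory}, Trans. Amer. Math. Soc. {\bf 162} (1971), 71--87.

\bibitem{Ber87} V. Bergelson, {\it Weakly mixing PET}, Ergodic Theory Dynam. Systems {\bf 7} (1987), 337--349.

\bibitem{BHS21} V. Bergelson, I. J. H{\aa}land Knutson and Y. Son, {\it An extension of Weyl's equidistribution theorem to generalized polynomials and applications}, Int. Math. Res. Not. IMRN (2021).

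\bibitem{BL96} V. Bergelson and A. Leibman, {\it Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. {\bf 9} (1996), 725--753.

\bibitem{BL07} V. Bergelson and A. Leibman, {\it Distribution of values of bounded generalized polynomials}, Acta Math. {\bf 198} (2007), 155--230.

\bibitem{BLS16} V. Bergelson, A. Leibman and Y. Son, {\it Joint ergodicity along generalized linear functions}, Ergodic Theory Dynam. Systems {\bf 36} (2016), 2044--2075.

\bibitem{BM10} V. Bergelson and R. McCutcheon, {\it Idempotent ultrafilters, multiple weak mixing and Szemer\'edi's theorem for generalized polynomials}, J. Anal. Math. {\bf 111} (2010), 77--130.

\bibitem{DKKST} S. Donoso, A. Koutsogiannis, B. Kuca, W. Sun and K. Tsinas, {\it Resolving the joint ergodicity problem for Hardy sequences}, arXiv:2506.20459.

\bibitem{DKS22} S. Donoso, A. Koutsogiannis and W. Sun, {\it Seminorms for multiple averages along polynomials and applications to joint ergodicity}, J. Anal. Math. {\bf 146} (2022), 1--64.

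\bibitem{Fr23} N. Frantzikinakis, {\it Joint ergodicity of sequences}, Adv. Math. {\bf 417} (2023), 108918.

\bibitem{FK23} N. Frantzikinakis and B. Kuca, {\it Seminorm control for ergodic averages with commuting transformations along pairwise dependent polynomials}, Ergodic Theory Dynam. Systems {\bf 43} (2023).

\bibitem{FK25} N. Frantzikinakis and B. Kuca, {\it Joint ergodicity for commuting transformations and applications to multiple recurrence}, Invent. Math. {\bf 239} (2025).

\bibitem{Fur67} H. Furstenberg, {\it Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory {\bf 1} (1967), 1--49.

\bibitem{Fur81} H. Furstenberg, {\it Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{FK78} H. Furstenberg and Y. Katznelson, {\it An ergodic Szemer\'edi theorem for commuting transformations}, J. Anal. Math. {\bf 34} (1978), 275--291.

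\bibitem{Gla03} E. Glasner, {\it Ergodic theory via joinings}, Math. Surveys Monogr. {\bf 101}, Amer. Math. Soc., 2003.

\bibitem{Kou18} A. Koutsogiannis, {\it Integer part polynomial correlation sequences}, arXiv:1512.01313.

\bibitem{KKS} A. Koutsogiannis, B. Kuca and W. Sun, {\it Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials}, arXiv:2607.29368.

\bibitem{Kuca} B. Kuca, {\it Joint ergodicity -- 40 years on}, arXiv:2603.18974.

\bibitem{Liu} Z. Liu, {\it Norm convergence of generalized polynomial ergodic averages}, arXiv:2612.02228.

\bibitem{MRR} J. Moreira, F. K. Richter and D. Robertson, {\it Disjointness for measurably distal group actions and applications}, arXiv:1708.01934.

\bibitem{Toi14} M. Tointon, {\it Recurrence and non-uniformity of bracket polynomials}, Online J. Anal. Comb. {\bf 9} (2014).

\bibitem{XY} H. Xu and X. Ye, {\it Quasi-disjointness in topological dynamics}, arXiv preprint, May 2026.

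\end{thebibliography}

\end{document}
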